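\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\fp}{fp}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\crs}{crs}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\conf}{conf}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\zb}{\bar z}
\newcommand{\cZ}{\mathcal Z}

\title[The Elizalde--Pak bijection and cyclic flats]{The Elizalde--Pak bijection preserves the lattice of cyclic flats of a positroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Elizalde and Pak gave a bijection $\Theta$ from $321$-avoiding to $132$-avoiding permutations. It preserves fixed points and excedances, and relates the longest increasing subsequence to the rank. Rakotomamonjy showed that it also preserves crossings. We prove that $\Theta$ preserves the whole lattice of cyclic flats of the associated positroid, with all sizes and ranks. This one invariant determines the four earlier statistics, the Tutte polynomial and every valuative invariant. It takes at least $C_n/8$ values on the $C_n$ permutations of either class, and it is the finest matroid invariant that $\Theta$ preserves. We also show that the positroid variety of $\Theta(\sigma)$ is a flat degeneration of that of $\sigma$.
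\end{abstract}

\maketitle

\section{Introduction}

\subsection{Previous results}
Let $S_n(321)$ and $S_n(132)$ be the sets of $321$-avoiding and $132$-avoiding permutations of $[n]$. Both have the Catalan number $C_n$ of elements. For $\pi\in S_n$, write $\fp(\pi)$ for the number of fixed points, $\exc(\pi)$ for the number of $i$ with $\pi(i)>i$, and $\ell(\pi)$ for the length of a longest increasing subsequence. Let $\rk(\pi)$ be the largest $r$ such that $\pi(i)>r$ for all $i\le r$. Let $\crs(\pi)$ be the number of \emph{crossings}, that is, pairs $(i,j)$ with $i<j<\pi(i)<\pi(j)$ or $\pi(i)<\pi(j)\le i<j$.

Robertson, Saracino and Zeilberger \cite{RSZ} proved that $\fp$ has the same distribution on the two classes. Elizalde \cite{El} proved the same for $(\fp,\exc)$. Elizalde and Pak \cite{EP} constructed a bijection $\Theta:S_n(321)\to S_n(132)$. Their main theorem is that $\tau=\Theta(\sigma)$ satisfies
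\begin{equation}\label{eq:EP}
\fp(\tau)=\fp(\sigma),\qquad \exc(\tau)=\exc(\sigma),\qquad \rk(\tau)=n-\ell(\sigma).
\end{equation}
Bloom and Saracino \cite{BS} proved that a bijection of Robertson also preserves $(\fp,\exc)$, and Saracino \cite{Sa} showed that it agrees with $\Theta$ up to symmetry. The strongest extension of \eqref{eq:EP} that we know is due to Rakotomamonjy \cite{Ra}, who added
\begin{equation}\label{eq:Ra}
\crs(\tau)=\crs(\sigma).
\end{equation}

\subsection{New results}
An \emph{entry} of $\pi$ has a position $i$ and a value $\pi(i)$. Call it \emph{rising} if $\pi(i)\ge i$ and \emph{falling} if $\pi(i)<i$. It lies \emph{inside} an interval $J\subseteq[n]$ if $i,\pi(i)\in J$. Let $w(J)$ and $d(J)$ be the numbers of rising and falling entries inside $J$. The sets $B\subseteq[n]$ such that
\begin{equation}\label{eq:bases}
|B\cap J|\ge d(J)\quad\text{and}\quad |J\setminus B|\ge w(J)\qquad\text{for all intervals }J\subseteq[n]
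\end{equation}
are the bases of a matroid $M(\pi)$ of rank $k=d([n])$. This is Postnikov's \emph{positroid} \cite{Po} of $\pi$, with fixed points taken as loops. Let $P(\pi)\subseteq[0,1]^n$ be its base polytope, the convex hull of the indicator vectors of the bases.

A \emph{cyclic flat} of a matroid is a flat that is a union of circuits. The cyclic flats form a lattice under inclusion. The \emph{configuration} of the matroid \cite{Eb} is this lattice up to isomorphism, with each element labelled by its size and rank. Write $\conf(\pi)$ for the configuration of $M(\pi)$.

\begin{theorem}\label{thm:main}
Let $\sigma\in S_n(321)$ and $\tau=\Theta(\sigma)$. Then
\[
\conf(\tau)=\conf(\sigma).
\]
Moreover, there is an explicit bijection $P(\tau)\to P(\sigma)$ that sends each point to a rearrangement of its coordinates.
\end{theorem}

The next result shows that Theorem~\ref{thm:main} contains \eqref{eq:EP} and \eqref{eq:Ra}. In particular, the two different statistics $n-\ell$ and $\rk$ are values of the same matroid invariant. Put $\delta(M)=\max|B\setminus B'|$, the maximum over pairs of bases of $M$.

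\begin{theorem}\label{thm:old}
On all of $S_n$, the numbers $\fp(\pi)$, $\exc(\pi)$, $\crs(\pi)$ and $\delta(M(\pi))$ are functions of $\conf(\pi)$. Furthermore $\delta(M(\sigma))=n-\ell(\sigma)$ for $\sigma\in S_n(321)$, and $\delta(M(\tau))=\rk(\tau)$ for $\tau\in S_n(132)$.
\end{theorem}

\begin{corollary}\label{cor:list}
The tuple $(\fp,\exc,\crs,n-\ell)$ on $S_n(321)$ and the tuple $(\fp,\exc,\crs,\rk)$ on $S_n(132)$ remain equidistributed when all of the following are appended:
\begin{enumerate}
\item[(a)] the number of sets $B$ satisfying \eqref{eq:bases}, and the Tutte polynomial of $M(\pi)$;
\item[(b)] the Ehrhart polynomial of $P(\pi)$, and every other valuative invariant of $M(\pi)$;
\item[(c)] the multiset of block sizes of the finest noncrossing partition of $[n]$ whose blocks are unions of cycles of $\pi$.
\end{enumerate}
The same holds for the involutions in the two classes.
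\end{corollary}

The four earlier statistics jointly take $O(n^5)$ values. The configuration, by contrast, nearly determines the permutation. Let $\pi^*$ be the reflection of $\pi$ given by $\pi^*(n+1-\pi(i))=n+1-i$. The \emph{components} of $\pi$ are its indecomposable summands under direct sum.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item[(a)] For $\sigma,\sigma'\in S_n(321)$ the following are equivalent: $\conf(\sigma)=\conf(\sigma')$; $M(\sigma)\cong M(\sigma')$; $\sigma'$ arises from $\sigma$ by reordering the components and reflecting some of them. Hence $\conf$ takes at least $C_n/8$ values on each class.
\item[(b)] An isomorphism invariant $I$ of matroids satisfies $I(M(\Theta\sigma))=I(M(\sigma))$ for all $\sigma\in S_n(321)$ if and only if $I(M(\pi))$ is a function of $\conf(\pi)$ on $S_n(321)\cup S_n(132)$.
\item[(c)] For $n\ge7$, no bijection $S_n(321)\to S_n(132)$ preserves the isomorphism type of $M(\pi)$.
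\end{enumerate}
\end{theorem}

Finally, let $\Pi(\pi)$ be the positroid variety of $M(\pi)$ in the complex Grassmannian $\Gr(k,n)$ \cite{KLS}.

\begin{theorem}\label{thm:geom}
For $\sigma\in S_n(321)$, the variety $\Pi(\Theta\sigma)$ is a flat limit of $GL_n$-translates of $\Pi(\sigma)$. In particular the two varieties have the same Hilbert polynomial and the same cohomology class.
\end{theorem}

Elizalde and Pak asked for a conceptual explanation of their theorem, and our proof offers one. The polytopes $P(\sigma)$ and $P(\Theta\sigma)$ are cut out by the same numerical bounds on two chains of sets (Sections~\ref{sec:321} and~\ref{sec:132}). Only the relative position of the chains differs. It can be changed one transposition at a time without changing the configuration (Section~\ref{sec:swap}).

This last step is a polyhedral relative of the ``bumping'' operation of Bonin and de Mier \cite{BM25}. The matroids $M(\sigma)$ are lattice path matroids. Another family of positroids with the Tutte polynomials of lattice path matroids, the rook matroids, was found by Alexandersson and Jal \cite{AJ}.

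\section{Preliminaries}

Write $(p,q]=\{p+1,\dots,q\}$. For $z\in\mathbb R^n$ and $A\subseteq[n]$, put
\[
z(A)=\sum_{i\in A}z_i,\qquad \zb(A)=|A|-z(A).
\]
The rank function of a matroid is denoted by $\rho$. See \cite{Ox} for basic matroid theory.

\subsection{Positroids and their polytopes}
The bounded affine permutation $f$ of $\pi$ has $f(i)=\pi(i)$ at rising entries, $f(i)=\pi(i)+n$ at falling entries, and $f(i+n)=f(i)+n$. In the positroid of $f$, a cyclic interval $[a,b]$ with $a\le b<a+n$ has rank $\#\{i\in[a,b]:f(i)>b\}$; see \cite{KLS} or \cite[\S4]{Fo}. For an ordinary interval $J$ this gives
\[
\rho(J)=|J|-w(J),\qquad \rho([n]\setminus J)=k-d(J).
\]
Taking $|J|=1$ shows that the loops are the fixed points and that there are no coloops. A positroid polytope is cut out by $z([n])=k$ and the inequalities $z(I)\le\rho(I)$ for cyclic intervals $I$ \cite[\S5]{ARW}. Therefore
\begin{equation}\label{eq:P}
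P(\pi)=\{z\in[0,1]^n:\ z(J)\ge d(J),\ \zb(J)\ge w(J)\text{ for all intervals }J\},
\end{equation}
in agreement with \eqref{eq:bases}.

We use two standard facts about the base polytope of any matroid $M$ on $[n]$. Its dimension is $n$ minus the number of connected components of $M$. For $F\subseteq G$, the face on which $z(F)=\rho(F)$ and $z(G)=\rho(G)$ is the base polytope of
\begin{equation}\label{eq:face}
M|F\ \oplus\ (M|G)/F\ \oplus\ M/G .
\end{equation}

The \emph{$\mathcal G$-invariant} of $M$ records, over all orderings of $[n]$, the multiset of sequences of ranks of initial segments. For matroids on $[n]$, the configuration determines the Tutte polynomial \cite{Eb} and the $\mathcal G$-invariant \cite{BK}. It also determines the configurations of the connected components \cite[Lemma 2.2]{BM25}.

\subsection{The bijection}
We recall from \cite{EP} that $\Theta=\Phi^{-1}\circ\Psi$, where $\Psi$ and $\Phi$ are the following bijections onto Dyck paths with $2n$ steps. A \emph{tunnel} of a Dyck path is an up-step together with its matching down-step.

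For $\sigma\in S_n(321)$, Robinson--Schensted insertion gives two tableaux with at most two rows. For $j\le n$, the $j$th step of $\Psi(\sigma)$ from the left is an up-step exactly when $j$ is in the first row of the insertion tableau. The $j$th step from the right is a down-step exactly when $j$ is in the first row of the recording tableau.

For $\tau\in S_n(132)$, call $(p,q)\in\{0,\dots,n\}^2$ \emph{empty} if there is no $i\le p$ with $\tau(i)\le q$. The empty points form an order ideal. Its border is a lattice path of empty points $v_0=(n,0),v_1,\dots,v_{2n}=(0,n)$. Read $(i,q)\to(i-1,q)$ as an up-step with label $i$, and $(p,j-1)\to(p,j)$ as a down-step with label $j$. The result is $\Phi(\tau)$. The vertex $(p,q)$ has height $n-p-q$, and $v_n=(r,r)$ with $r=\rk(\tau)$. The up-step labelled $i$ and the down-step labelled $\tau(i)$ form a tunnel (\cite{EP}; see also \cite[\S2.3]{Ra}).

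\subsection{Polytopes attached to a Dyck path}
Fix a Dyck path $D$ with $2n$ steps. Suppose a tunnel consists of the $t$th step from the left and the $s$th step from the right. Call it \emph{left} if $t<s$. For $s,t\in[n]$ put
\begin{align*}
a_t&=\#\{\text{left tunnels whose up-step is among the first $t$ steps}\},\\
b_s&=\#\{\text{non-left tunnels whose down-step is among the last $s$ steps}\}.
\end{align*}
Given orderings $x=(x_1,\dots,x_n)$ and $y=(y_1,\dots,y_n)$ of $[n]$, put $X_s=\{x_1,\dots,x_s\}$ and $Y_t=\{y_1,\dots,y_t\}$, and define
\[
Q(x,y)=\{z\in[0,1]^n:\ z(Y_t)\le a_t,\ \ \zb(X_s)\le b_s\ \text{ for all }s,t\in[n]\}.
\]
Call $(x,y)$ \emph{separated} if
\[
a_t+b_s\ge|X_s\cup Y_t|\quad\text{whenever $X_s$ and $Y_t$ are incomparable under inclusion.}
\]

\section{The $321$-avoiding side}\label{sec:321}

Let $\sigma\in S_n(321)$ and $D=\Psi(\sigma)$. By counting, a falling entry has a larger entry before it, and a rising entry with a larger entry before it has a smaller one after it. Since $\sigma$ avoids $321$, it follows that
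\begin{equation}\label{eq:bi}
\begin{gathered}
\text{no rising entry has a larger entry before it, and}\\
\text{no falling entry has a smaller entry after it.}
\end{gathered}
\end{equation}
The next lemma is a positional form of the matching analysis in \cite{EP}.

\begin{lemma}\label{lem:ab}
The number of falling entries of $\sigma$ with value at most $t$ is $a_t$. The number of rising entries with position at most $s$ is $b_s$.
\end{lemma}

\begin{proof}
Call positions $i<j$ a \emph{pair} if $\sigma(j)$ bumps $\sigma(i)$ from the first row during insertion. By \eqref{eq:bi}, the bumped entry is rising and the bumping entry is falling. So the pairs are disjoint. Call the entries in no pair \emph{free}. They form an increasing sequence, since in an inversion of two free entries the later one would bump something.

The second row of the insertion tableau consists of the values of the bumped entries. The second row of the recording tableau consists of the positions of the bumping entries. For $s,t\le n$, let $h(t)$ be the height of $D$ at $t$ steps from the left end, and $h'(s)$ its height at $s$ steps from the right end. Then
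\begin{align*}
h(t)&=\#\{\text{free entries with value}\le t\}+\#\{\text{pairs with }\sigma(j)\le t<\sigma(i)\},\\
h'(s)&=\#\{\text{free entries with position}\le s\}+\#\{\text{pairs with }i\le s<j\}.
\end{align*}
Let the $c$th free entry have position $p$ and value $v$. The $v$th step from the left is an up-step, the $p$th step from the right is a down-step, and the path has height at least $c$ between them.

Suppose this entry is rising. If a pair had $\sigma(j)<v<\sigma(i)$, then $p<i$ by \eqref{eq:bi}. So $v$ would be in the first row when $\sigma(j)$ is inserted, and $\sigma(j)$ would not bump $\sigma(i)$. Hence $h(v)=c$. The tunnel starting with step $v$ therefore ends with the $s$th step from the right for some $s\le p\le v$. It is not left.

Suppose the entry is falling. If a pair had $i<p<j$, then $v<\sigma(j)<\sigma(i)$ by \eqref{eq:bi}. As $\sigma(i)$ is in the first row when $v$ is inserted, $v$ would bump something. Hence $h'(p)=c$. The tunnel ending with the $p$th step from the right therefore starts with step $t$ for some $t\le v<p$. It is left.

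Now the up-step of a left tunnel lies in the first half of $D$. Its index is the value of an entry that is neither bumped nor free and rising, so that entry is falling. The down-step of a non-left tunnel lies in the second half. Its index from the right is the position of an entry that is neither bumping nor free and falling, so that entry is rising. We have injected the left tunnels into the falling entries and the other tunnels into the rising entries. There are $n$ tunnels and $n$ entries, so both injections are bijections.
\end{proof}

\begin{prop}\label{prop:321}
$P(\sigma)=Q(\mathrm{id},\mathrm{id})$, where $\mathrm{id}=(1,\dots,n)$.
\end{prop}

\begin{proof}
Lemma~\ref{lem:ab} gives $w([t])=t-a_t$ and $d([s])=s-b_s$. Thus $Q(\mathrm{id},\mathrm{id})$ is defined by the inequalities \eqref{eq:P} for initial intervals. Let $z$ satisfy these, and let $J=(p,q]$ with $p\ge1$.

If $w(J)>0$, then by \eqref{eq:bi} no entry in a position $\le p$ has value $>q$. So
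\[
w(J)=w([q])-b_p\le\zb([q])-\zb([p])=\zb(J).
\]
If $d(J)>0$, then no entry in a position $>q$ has value $\le p$. So
\[
d(J)=d([q])-a_p\le z([q])-z([p])=z(J).
\]
The inequalities with $w(J)=0$ or $d(J)=0$ hold throughout the cube.
\end{proof}

\section{The $132$-avoiding side}\label{sec:132}

Let $\tau\in S_n(132)$, $D=\Phi(\tau)$ and $r=\rk(\tau)$. Suppose the up-step labelled $i$ starts at $(i,q_0)$ and the down-step labelled $\tau(i)$ ends at $(p_0,\tau(i))$. These vertices have the same height, so
\begin{equation}\label{eq:tunnel}
\tau(i)-i=q_0-p_0 .
\end{equation}
The up-step has index $n-i+q_0+1$ from the left, and the down-step has index $n-\tau(i)+p_0+1$ from the right. The difference is $2(\tau(i)-i)$. Hence the tunnel is left exactly when the entry is falling.

For $s,t\in[n]$, let $y_t$ be the label of the $t$th step from the left and $x_s$ the label of the $s$th step from the right. Since $v_n=(r,r)$, both $x$ and $y$ are orderings of $[n]$. If $v_t=(p,q)$, then $q\le r\le p$ and
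\begin{equation}\label{eq:Y}
Y_t=[n]\setminus(q,p],\qquad a_t=\#\{\text{falling entries with position}>p\}=k-d((q,p]).
\end{equation}
If $v_{2n-s}=(p,q)$, then $p\le r\le q$ and
\begin{equation}\label{eq:X}
X_s=[n]\setminus(p,q],\qquad b_s=\#\{\text{rising entries with value}>q\}=n-k-w((p,q]).
\end{equation}
In both lines the last equality holds because $(p,q)$ is empty.

\begin{lemma}\label{lem:m}
Let $\eta\in S_n(132)$ and $p<q$. Suppose that $\eta(p+1)\in(p,q]$, that $\eta^{-1}(q)>p$, and that $(p,q)$ is not empty for $\eta$. Then there is $m$ with $0\le m<p$ such that $(m,q)$ and $(p,m)$ are empty for $\eta$, and $\eta((m,p])\subseteq(m,q]$.
\end{lemma}

\begin{proof}
Let $m+1$ be the first position with value at most $q$. Then $(m,q)$ is empty, $m<p$, and $\eta(m+1)<q$. A value greater than $q$ in a position in $(m+1,p]$ would form a $132$ with $\eta(m+1)$ and $q$. So, among the first $p$ positions, those with value at most $q$ are exactly the positions in $(m,p]$.

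Let $c=\min\eta([p])$. It remains to show that $c>m$, and we may assume $c\le p$. Every value $v\in(c,p]$ occurs in the first $p$ positions, since otherwise $c,\eta(p+1),v$ would be a $132$. Thus all values in $[c,p]$ occur in positions in $(m,p]$. This gives $p-c+1\le p-m$.
\end{proof}

\begin{prop}\label{prop:132}
$P(\tau)=Q(x,y)$.
\end{prop}

\begin{proof}
The inequalities of $Q(x,y)$ with $s=t=n$ say that $z([n])=k$. Given this, \eqref{eq:Y} and \eqref{eq:X} turn the others into
\begin{equation}\label{eq:empty}
z((q,p])\ge d((q,p])\ \text{ if }q\le p,\qquad
\zb((p,q])\ge w((p,q])\ \text{ if }p\le q,
\end{equation}
for the vertices $(p,q)$ of the path. So $P(\tau)\subseteq Q(x,y)$. Conversely, let $z\in Q(x,y)$.

First we show that \eqref{eq:empty} holds for every empty point $(p,q)$. Let $p\le q$. If $q\le r$, then $w((p,q])=0$, because entries with value at most $r$ are falling. If $q>r$, take the largest $p^*\ge p$ with $(p^*,q)$ empty. This point lies on the second half of the path, so
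\[
\zb((p,q])\ge\zb((p^*,q])\ge w((p^*,q])=w((p,q]).
\]
Now let $q\le p$. If $p\le r$, then $d((q,p])=0$. Otherwise the largest $q^*\ge q$ with $(p,q^*)$ empty gives a vertex on the first half, and $z((q,p])\ge z((q^*,p])\ge d((q^*,p])=d((q,p])$.

Suppose that $\zb(J)<w(J)$ for some $J=(p,q]$, and take $J$ minimal. Deleting either endpoint must lower $w$, so $\tau(p+1)\in J$ and $\tau^{-1}(q)\in J$. By the preceding paragraph, $(p,q)$ is not empty. Take $m$ from Lemma~\ref{lem:m} with $\eta=\tau$. Each position in $(m,p]$ holds either a rising entry inside $(m,q]$ or a falling entry inside $(m,p]$. Applying \eqref{eq:empty} at $(m,q)$ and $(p,m)$ gives
\begin{align*}
\zb(J)&=\zb((m,q])+z((m,p])-(p-m)\\
&\ge w((m,q])+d((m,p])-(p-m)=w(J),
\end{align*}
a contradiction.

Suppose finally that $z(J)<d(J)$, with $J=(p,q]$ minimal. Then $\tau^{-1}(p+1)\in J$, $\tau(q)\in J$, and $(q,p)$ is not empty. Apply Lemma~\ref{lem:m} to $\eta=\tau^{-1}$, which also avoids $132$. We obtain $m<p$ such that $(q,m)$ and $(m,p)$ are empty for $\tau$, and $\tau^{-1}((m,p])\subseteq(m,q]$. Each value in $(m,p]$ belongs to a falling entry inside $(m,q]$ or to a rising entry inside $(m,p]$. Hence
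\begin{align*}
z(J)&=z((m,q])+\zb((m,p])-(p-m)\\
&\ge d((m,q])+w((m,p])-(p-m)=d(J),
\end{align*}
again a contradiction. So $z\in P(\tau)$.
\end{proof}

\begin{prop}\label{prop:sep}
The pair $(x,y)$ is separated.
\end{prop}

\begin{proof}
Let $v_t=(p',q')$ and $v_{2n-s}=(p,q)$. Say that an entry is \emph{counted} if it is falling with position $>p'$, or rising with value $>q$. There are $a_t+b_s$ counted entries. An entry with position $>p'$ and value $>q$ is counted whatever its type. If $X_s$ and $Y_t$ are incomparable, so are $(p,q]$ and $(q',p']$. This leaves two cases.

\emph{Case 1: $p<q'$ and $q<p'$.} Here $X_s\cup Y_t=[n]\setminus(q',q]$. We show that every entry whose value is in this set is counted. An entry with value $\le q'$ has position $>p'\ge q'$, so it is falling and counted. It remains to consider $\tau(i)>q$ with $i\le p'$. The up-step of this entry comes after $v_t$ and its down-step comes after $v_{2n-s}$. So $q_0\ge q'>p\ge p_0$ in \eqref{eq:tunnel}. The entry is rising, hence counted.

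\emph{Case 2: $q'<p$ and $p'<q$.} Here $X_s\cup Y_t=[n]\setminus(p,p']$. We show that every entry whose position is in this set is counted. An entry with position $\le p$ has value $>q\ge p$, so it is rising and counted. It remains to consider $i>p'$ with $\tau(i)\le q$. The up-step of this entry comes before $v_t$ and its down-step comes before $v_{2n-s}$. So $q_0\le q'<p\le p_0$. The entry is falling, hence counted.
\end{proof}

\section{Sorting one chain into the other}\label{sec:swap}

We first describe cyclic flats in a way that makes sense for any nonempty polytope $Q\subseteq[0,1]^n$. For $F\subseteq[n]$ put $\rho_Q(F)=\max_{z\in Q}z(F)$. A \emph{witness} for $F$ in $Q$ is a point $z$ with
\[
z\in Q\cap[0,1)^n,\qquad z(F)=\rho_Q(F),\qquad z_j>0\ \text{ for all }j\notin F.
\]
Let $\cZ(Q)$ be the family of sets that have a witness. Write $F\preceq G$ if $F\subseteq G$ and the two sets have a common witness.

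\begin{lemma}\label{lem:witness}
Let $Q$ be the base polytope of a matroid $M$ without coloops. Then $\rho_Q$ is the rank function, $\cZ(Q)$ is the family of cyclic flats, and $\preceq$ is inclusion on $\cZ(Q)$.
\end{lemma}

\begin{proof}
The first statement is clear. Sets $F\subseteq G$ have a common witness if and only if the matroid \eqref{eq:face} has no coloops and has no loops outside $F$. For sufficiency, average the indicator vectors of its bases.

Contraction creates no coloops. So for $F=G$ the condition says that $M|F$ has no coloops and $M/F$ has no loops, that is, $F$ is a cyclic flat. If $F\subseteq G$ are cyclic flats, then $(M|G)/F$ has neither loops nor coloops, and the condition holds.
\end{proof}

\begin{prop}\label{prop:swap}
Let $(x,y)$ be separated, with $Q=Q(x,y)$ nonempty. Suppose that $e'=y_{t+1}$ precedes $e=y_t$ in $x$. Let $y'$ be $y$ with $e$ and $e'$ exchanged, and let $Q'=Q(x,y')$. Then:
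\begin{enumerate}
\item[(a)] $(x,y')$ is separated;
\item[(b)] there is a bijection $\varphi:Q\to Q'$ that rearranges the coordinates of each point;
\item[(c)] there is an isomorphism $(\cZ(Q),\preceq)\to(\cZ(Q'),\preceq)$ that preserves sizes and carries $\rho_Q$ to $\rho_{Q'}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\theta$ be the transposition of $e$ and $e'$, acting on sets and on points. Put $Y=Y_t$ and $Y'=\theta Y$. The inequalities of $Q'$ are those of $Q$, with $z(Y)\le a_t$ replaced by $z(Y')\le a_t$.

Call $X_s$, and its inequality, \emph{split} if $X_s$ contains $e'$ but not $e$. All other $X_s$, and all $Y_u$ with $u\ne t$, are fixed by $\theta$. A split $X_s$ is incomparable with $Y$, so
\begin{equation}\label{eq:split}
a_t+b_s\ge|X_s\cup Y|=|X_s\cup Y'|+1 .
\end{equation}
For a non-split $X_s$, the pair $(X_s,Y')$ is the image of $(X_s,Y)$ under $\theta$. This proves (a).

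Call $z\in[0,1]^n$ \emph{active} if $\max\{z(Y),z(Y')\}\ge a_t$. Define
\[
\varphi(z)=\theta_z z,\qquad\text{where }\theta_z=
\begin{cases}\theta&\text{if $z$ is active,}\\ \text{the identity}&\text{otherwise.}\end{cases}
\]
Being active is invariant under $\theta$. So $\theta_{\varphi(z)}=\theta_z$, and $\varphi$ is an involution of the cube.

\smallskip
\emph{Claim. An active point satisfies every split inequality, and does so strictly if it lies in $[0,1)^n$.}

Choose $W\in\{Y,Y'\}$ with $z(W)\ge a_t$. For split $X_s$, \eqref{eq:split} gives
\[
a_t+\zb(X_s)\le z(W)+\zb(X_s)\le|W\cup X_s|\le a_t+b_s .
\]
The last inequality is strict if $W=Y'$. The middle one is strict if $W=Y$ and $z_e<1$, because $e\in Y\setminus X_s$. This proves the claim.

\smallskip
If $z$ is inactive, it strictly satisfies the inequalities for both $Y$ and $Y'$. So $z\in Q$ if and only if $z\in Q'$. If $z$ is active, then $z$ and $\theta z$ both satisfy the split inequalities, and $\theta$ carries the remaining inequalities of $Q$ to the remaining inequalities of $Q'$. So $z\in Q$ if and only if $\theta z\in Q'$. This proves (b).

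If $z\in Q\cap[0,1)^n$, then in both cases the inequalities set aside are strict. Hence $\theta_zQ$ and $Q'$ coincide in a neighbourhood of $\varphi(z)$. A local maximum of a linear function on a convex set is global. Therefore
\begin{equation}\label{eq:transfer}
z\text{ is a witness for }F\text{ in }Q\iff\varphi(z)\text{ is a witness for }\theta_zF\text{ in }Q'.
\end{equation}

We show that $\theta_zF$ does not depend on the witness $z$ for $F$. Otherwise $F$ contains exactly one of $e,e'$, and has both an active and an inactive witness. Their midpoint is again a witness. At the midpoint the inequality for $Y$ is strict, because it is strict at the inactive witness. The split inequalities are strict there too, because they are strict at the active witness. The inequalities for all other $X_s$ and $Y_u$ involve $z_e$ and $z_{e'}$ only through their sum. Of these two coordinates of the midpoint, the one outside $F$ is positive and the one inside $F$ is less than $1$. So we can move a small amount from the first to the second and stay in $Q$. This increases $z(F)$, a contradiction.

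The same argument applies in $Q'$, with $Y'$ in place of $Y$. By \eqref{eq:transfer}, the rule $F\mapsto\theta_zF$ therefore defines mutually inverse maps between $\cZ(Q)$ and $\cZ(Q')$. They preserve size, and
\[
\rho_{Q'}(\theta_zF)=(\theta_zz)(\theta_zF)=z(F)=\rho_Q(F).
\]
Using a common witness for $F$ and $G$ shows that both maps preserve $\preceq$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The paths $\Psi(\sigma)$ and $\Phi(\tau)$ are equal, so they give the same numbers $a_t$ and $b_s$. By Propositions~\ref{prop:132} and~\ref{prop:sep}, $P(\tau)=Q(x,y)$ with $(x,y)$ separated. While $y\ne x$, apply Proposition~\ref{prop:swap} with the least possible $t$. Each step removes one inversion of $y$ relative to $x$, so after at most $\binom n2$ steps we reach $Q(x,x)$. Renaming coordinate $x_i$ as $i$ gives $Q(\mathrm{id},\mathrm{id})$, which is $P(\sigma)$ by Proposition~\ref{prop:321}.

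Composing the maps $\varphi$ and this renaming gives the required bijection $P(\tau)\to P(\sigma)$. Composing the isomorphisms in (c), and applying Lemma~\ref{lem:witness} to the first and last polytopes, gives $\conf(\tau)=\conf(\sigma)$.
\end{proof}

\section{Recovering the earlier statistics}

\begin{proof}[Proof of Theorem~\ref{thm:old}]
The least cyclic flat is the set of loops, of size $\fp(\pi)$. The greatest is $[n]$, of rank $k$. This determines $\exc(\pi)=n-k-\fp(\pi)$.

\emph{Crossings.} The codimension of $\Pi(\pi)$ is the length of the affine permutation $f$ \cite[Theorem 5.9]{KLS}, which is the number of alignments of $\pi$. Let $c$ be the number of pairs with $i<j\le\pi(i)<\pi(j)$ or $\pi(i)<\pi(j)<i<j$. Corteel \cite{Co} proved that, for a permutation with $n-k$ weak excedances, $c$ and the number of alignments add up to $(n-k-1)k$. Comparing definitions,
\[
c-\crs(\pi)=\#\{j:\pi^{-1}(j)<j<\pi(j)\}-\#\{j:\pi(j)<j<\pi^{-1}(j)\}=\exc(\pi)-k .
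\]
For the last equality, add $\#\{j:\pi^{-1}(j)>j,\ \pi(j)>j\}$ to both counts. It follows that $\dim\Pi(\pi)=\crs(\pi)+\exc(\pi)$.

Ford \cite{Fo} proved that every positroid variety has its expected codimension:
\begin{equation}\label{eq:ford}
k(n-k)-\dim\Pi(\pi)=\sum_{T\subseteq S\subseteq[n]}(-1)^{|S\setminus T|}\bigl(|T|-\rho(T)\bigr)\bigl(k-\rho(S)\bigr).
\end{equation}
Sets $T\subseteq S$ are both initial segments of exactly $|T|!\,|S\setminus T|!\,(n-|S|)!$ orderings. So the right side of \eqref{eq:ford} is determined by the $\mathcal G$-invariant. Hence $\conf(\pi)$ determines $\dim\Pi(\pi)$ and $\crs(\pi)$.

\emph{The invariant $\delta$.} By the matroid union theorem, the largest union of two bases has size
\[
k+\delta(M)=\min_{A\subseteq[n]}\bigl(n-|A|+2\rho(A)\bigr).
\]
So $\delta$ is determined by the Tutte polynomial, and hence by the configuration.

Let $\tau=\Theta(\sigma)$ and $r=\rk(\tau)$. By \eqref{eq:bases}, the values of the falling entries of $\tau$ form a basis, and so do their positions. The first basis contains $[r]$ and the second is disjoint from $[r]$. Thus $\delta(M(\tau))\ge r$.

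Cut a longest increasing subsequence of $\sigma$ into maximal runs of rising entries and of falling entries, of lengths $\ell_1,\dots,\ell_m$. If a rising and a falling entry form an increasing pair, then the position and value of the earlier one are both less than the position and value of the later one. So $[n]$ can be partitioned into intervals $J_1,\dots,J_m$ with the $i$th run inside $J_i$. By \eqref{eq:bases}, two bases $B,B'$ either both contain or both omit at least $\ell_i$ elements of $J_i$. In either case $|(B\triangle B')\cap J_i|\le2(|J_i|-\ell_i)$. Summing gives $\delta(M(\sigma))\le n-\ell(\sigma)$.

By Schensted's theorem, $n-\ell(\sigma)$ is the number of down-steps in the first half of $\Psi(\sigma)=\Phi(\tau)$. This number is $r$. With Theorem~\ref{thm:main} we obtain
\[
r\le\delta(M(\tau))=\delta(M(\sigma))\le n-\ell(\sigma)=r.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:list}]
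By Theorems~\ref{thm:main} and~\ref{thm:old}, it suffices to show that each item is a function of $\conf(\pi)$. For (a) this is \cite{Eb}. For (b), the $\mathcal G$-invariant determines every valuative invariant \cite{DF}. For (c), the blocks are the connected components of $M(\pi)$ \cite[\S7]{ARW}. The statement for involutions follows because $\Theta$ commutes with taking inverses \cite{EP}.
\end{proof}

\section{Optimality}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(a) By \eqref{eq:bases}, the matroid of a direct sum of permutations is the direct sum of their matroids, and $M(\pi^*)$ is $M(\pi)$ with its ground set reversed. So the third condition implies the second, which implies the first.

Let $\sigma\in S_n(321)$ be indecomposable, with $n\ge2$. By Proposition~\ref{prop:321}, $M=M(\sigma)$ is the lattice path matroid whose bases satisfy $t-b_t\le|B\cap[t]|\le a_t$ for all $t$. By Lemma~\ref{lem:ab},
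\[
a_t-(t-b_t)=\#\{i>t:\sigma(i)\le t\}>0\qquad(0<t<n).
\]
The bounding paths thus meet only at their ends, so $M$ is connected \cite[Theorem 3.6]{BMN}. A configuration determines those of the connected components. It therefore suffices to recover an indecomposable $\sigma$, up to reflection, from $\conf(\sigma)$. We use two chains of flats, as in \cite{BM06}.

Call $F$ \emph{essential} if $2\le|F|\le n-2$ and both $M|F$ and $M/F$ are connected. By \eqref{eq:face} and the dimension formula, the inequalities $z(F)\le\rho(F)$ with $F$ essential define exactly the facets of $P(\sigma)$ not of the form $z_j=0$ or $z_j=1$. Such a facet determines $F$, since $\dim P(\sigma)=n-1$. Essential sets are cyclic flats. They can be recognized in the configuration, because the intervals below and above a cyclic flat $F$ give the configurations of $M|F$ and $M/F$.

By Proposition~\ref{prop:321}, every essential set is a proper initial or final segment of $[n]$. Sets of the two kinds are incomparable. So the poset of essential sets is a disjoint union of two possibly empty chains. Once we decide which chain consists of initial segments, the sizes determine the sets and the ranks determine the inequalities. This determines $P(\sigma)$, and hence $\sigma$. The two possible decisions differ by reversing the ground set, and give $\sigma$ and $\sigma^*$.

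There are $C_{n-1}$ indecomposable permutations in $S_n(321)$, since the Catalan series satisfies $C(u)=1/(1-uC(u))$. They give at least $C_{n-1}/2\ge C_n/8$ configurations. By Theorem~\ref{thm:main}, the same configurations occur on $S_n(132)$.

(b) Sufficiency follows from Theorem~\ref{thm:main}. Conversely, suppose that $\Theta$ preserves $I$, and take two permutations in the union with the same configuration. Replace each one that is not in $S_n(321)$ by its preimage under $\Theta$. This changes neither $\conf$ nor $I$. By (a) the two matroids are now isomorphic, so $I$ agrees on them.

(c) Take $\sigma=3461725$. Then $\Psi(\sigma)=uudduduuududdd$ and $\tau=\Theta(\sigma)=5467312$. We have
\begin{align*}
a&=(1,2,2,2,3,3,3),& y&=(7,6,1,2,5,3,4),\\
b&=(1,2,3,3,4,4,4),& x&=(7,6,5,1,4,2,3).
\end{align*}
By Propositions~\ref{prop:321} and~\ref{prop:132}, both matroids are simple of rank $3$, and each has exactly two lines with more than two points. In $M(\sigma)$ these are $\{1,2,3,4\}$ and $\{5,6,7\}$, which are disjoint. In $M(\tau)$ they are $\{1,2,6,7\}$ and $\{2,3,4\}$, which meet. So the matroids have the same configuration but are not isomorphic.

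This remains true after appending the fixed points $8,\dots,n$ to both permutations, which keeps each in its class. By (a), the matroid of the extended $\tau$ is then not isomorphic to that of any member of $S_n(321)$.
\end{proof}

\section{Positroid varieties}

\begin{proof}[Proof of Theorem~\ref{thm:geom}]
Put $\tau=\Theta(\sigma)$, $\Gr=\Gr(k,n)$ and $G=GL_n(\mathbb C)$. Let $\Omega\subseteq\Gr$ be defined by the vanishing of the Pl\"ucker coordinates $p_B$ with $|B\cap[t]|>a_t$ for some $t$. Let $\Omega'$ be defined by the vanishing of those with $|[s]\setminus B|>b_s$ for some $s$. These are Schubert varieties for two opposite Borel subgroups $H$ and $H'$. They are irreducible and Cohen--Macaulay. Their intersection is a Richardson variety, of dimension $m=\dim\Omega+\dim\Omega'-\dim\Gr$; see \cite{Br}.

A positroid variety is cut out as a scheme by the Pl\"ucker coordinates of its nonbases \cite[Theorem 5.15]{KLS}. Regard $x$ and $y$ as permutation matrices. Then Propositions~\ref{prop:321} and~\ref{prop:132} give equalities of schemes
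\[
\Pi(\sigma)=\Omega\cap\Omega',\qquad \Pi(\tau)=y\Omega\cap x\Omega'.
\]
By Theorem~\ref{thm:main} and \eqref{eq:ford}, both have dimension $m$.

Consider the family
\[
\mathcal W=\{(g,V)\in G\times\Gr:\ V\in\Omega\cap g\Omega'\}\longrightarrow G .
\]
It is the preimage of $\Omega\times\Omega'$ under the smooth map $G\times\Gr\to\Gr\times\Gr$ given by $(g,V)\mapsto(V,g^{-1}V)$. So $\mathcal W$ is Cohen--Macaulay of pure dimension $\dim G+m$. The projection to $G$ is proper, so the set $U\subseteq G$ over which the fibres have dimension at most $m$ is open. A morphism from a Cohen--Macaulay scheme to a smooth variety is flat if its fibres have the expected dimension \cite[Theorem 23.1]{Ma}. Hence $\mathcal W$ is flat over $U$.

The set $U$ contains $y^{-1}x$, where the fibre is $y^{-1}\Pi(\tau)$. It also contains the dense open set $HH'$, since the fibre over $hh'$ is $\Omega\cap h\Omega'=h\,\Pi(\sigma)$. Translating the family by $y$ exhibits $\Pi(\tau)$ as a flat limit of translates of $\Pi(\sigma)$. Hilbert polynomials and cohomology classes are constant in such a family.
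\end{proof}

For example, let $\lambda/\mu$ be the skew shape between the bounding paths of $M(\sigma)$. The Schubert coefficients of the Richardson variety $\Pi(\sigma)$ are the Littlewood--Richardson numbers $c^\lambda_{\mu\nu}$, and its degree is the number of standard tableaux of shape $\lambda/\mu$. By Theorem~\ref{thm:geom}, the same formulas give the class and degree of $\Pi(\Theta\sigma)$. They therefore cover the positroid variety of every $132$-avoiding permutation.

\end{document}
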